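\documentclass[12pt]{article}
\usepackage{amsmath}
\def\cS{{\cal S}}
\def\cA{{\cal A}}
\begin{document}
\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vspace{1in}
\begin{center}
{\Large\bf Exact Limits on Universality Violation\\[4pt]
with Any Number of Weak Isospin Groups}
\end{center}

\begin{abstract}
In the model of Li and Ma the $\tau$ lifetime is lengthened by a factor $(1+\epsilon)^2$. The existing electroweak and collider limits on $\epsilon$ assume a single relevant heavy gauge triplet and a single Higgs doublet. We remove both assumptions. For any number of $SU(2)$ factors and any pattern of doublet and bidoublet breaking, subject to one mild condition, we derive an inequality between $\epsilon$, the $W$ mass and the $Z$ couplings. It is exact at tree level and can be saturated. Present data then give $\epsilon<5\times10^{-4}$ at 95\% CL for every such model whose doublets belong to the third generation's group. The limit is $9\times10^{-4}$ for general doublet assignments with a top Yukawa coupling at most twice its Standard Model value. We also obtain exact bounds on the heavy boson masses and an inequality involving $\tau\nu$ production at hadron colliders.
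\end{abstract}
\end{titlepage}

In the Standard Model (SM) all three generations couple to the $W$ and $Z$ with the same strength. This has been tested less severely for the third generation than for the other two, and gauge theories of flavor give a reason to expect some universality violation (UV) there. The $\tau$-lifetime anomaly which once suggested such an effect has gone away. The measured branching fraction $B(\tau\to e\nu\bar\nu)=0.1784(4)$ now agrees with the value $0.17785(31)$ predicted from the lifetime \cite{hlu}. How much room is left for UV of gauge origin is therefore a quantitative question.

The prototype is the model of Li and Ma \cite{lima}, later revived as `topflavor' \cite{topflavor}, in which the generations have separate weak isospin groups. With $e-\mu$ universality imposed, it reduces to one $SU(2)$ for the light generations and a second for the third generation and the Higgs doublet. We call this the minimal model. As in Ref.~\cite{rizzo}, we measure UV by the factor $(1+\epsilon)^2$ that multiplies the SM $\tau$ lifetime. The branching fractions just quoted give
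\begin{equation}
\epsilon=(-1.54\pm1.42)\times10^{-3}\,. \label{direct}
\end{equation}
The minimal model has one further parameter, a ratio $p$ of squared gauge couplings. Using a series in $\epsilon$ and early LEP data, Rizzo \cite{rizzo} excluded $\epsilon>0.009$ for all $p$. Later fits went much further \cite{hsieh,dgmr,cclp}. Electroweak, flavor and LHC data now exclude heavy boson masses below 9 TeV \cite{dgmr}, and proton decay disfavors third generation couplings above about 1.3 \cite{dp}. In these analyses the electroweak effects come from one heavy triplet and one light doublet, so that every shift is a known function of two parameters. This is no longer so once further groups or doublets are present. Even the original Li--Ma Lagrangian has three doublets, and we will see that a second doublet can cancel the UV in $Z$ decays exactly while leaving $\epsilon\neq0$.

Our aim here is to bound $\epsilon$ in all such models at once. We will not expand in $\epsilon$ or diagonalize any mass matrix, and will use only the signs of the matrix elements. The method has antecedents. The matrix of Fermi constants appears in Ref.~\cite{lima}. Positivity of the $S$ parameter is known at leading order for chains of $SU(2)$ groups with universal fermions \cite{moose}, and Georgi \cite{georgi} treated such chains through a mechanical analog. At dimension six, $\tau$ decays have been related to vertex corrections and to $pp\to\tau\nu$ \cite{cfgr}. To our knowledge the inequalities (\ref{main}), (\ref{second}), (\ref{mbar}), (\ref{mup}) and (\ref{dy}) below, and the limits (\ref{limits}) for the whole class, are new. We begin by defining the models.

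The gauge group is $SU(2)^N\times U(1)_Y$, with couplings $g_i$ and $g_Y$. We refer to the $SU(2)$ factors as sites. The left-handed fermions of the first two generations are doublets at a site $\ell$, and those of the third at a different site $\tau$. Any pair of sites may be joined by a bidoublet whose vacuum expectation value (vev) preserves the diagonal $SU(2)$, and these links connect all the sites. Any site may carry Higgs doublets with charge-conserving vevs. We neglect fermion mixing and the exchange of additional scalars.

Absorbing the couplings into the fields gives kinetic terms with coefficients $K_i=g_i^{-2}$ and $K_Y=g_Y^{-2}$, and mass terms
\begin{equation}
{\cal L}_m=\frac12\sum_{i<j}c_{ij}\,(W_i^a-W_j^a)^2+\frac12\sum_i h_i\,(W_i^a-\delta^{a3}B)^2\,.
\end{equation}
Here $c_{ij}\geq0$ and $h_i=v_i^2/4$, where $v_i^2$ is the sum of the squared doublet vevs at site $i$ (in the SM, $v=246$ GeV). We define $K={\rm diag}(K_i)$, a symmetric matrix $L$ through
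\begin{equation}
f^TLf=\sum_{i<j}c_{ij}(f_i-f_j)^2+\sum_ih_if_i^2\,,
\end{equation}
and
\begin{equation}
g^{-2}=\sum_iK_i\,,\qquad e^{-2}=g^{-2}+K_Y\,,\qquad \bar x=e^2/g^2\,,\qquad H=\sum_ih_i>0\,.
\end{equation}
The $W$ and $Z$ are the lightest massive charged and neutral states.

One condition is needed, to express that the links are the larger source of symmetry breaking. Regard the $c_{ij}$ as the conductances of an electrical network, and let $R$ be the largest effective resistance between two sites. (The resistance between two sites is at most the sum of $1/c_{ij}$ along any path joining them.) We require
\begin{equation}
HR<(1-\bar x)^2\simeq0.59\,. \label{cond}
\end{equation}
In the minimal model $HR=\epsilon$, so this is a very weak restriction. The number of sites, the topology and the gauge couplings are otherwise free.

At zero momentum transfer the charged currents at sites $i$ and $j$ interact with strength $G_{ij}$, where $G=L^{-1}$. Every $\tau$ decay connects a current at $\tau$ to one at $\ell$, so
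\begin{equation}
G_{\ell\ell}=4\sqrt2\,G_F\,,\qquad \frac{G_{\tau\ell}}{G_{\ell\ell}}=\frac1{1+\epsilon}\,.
\end{equation}
We will use the standard fact that a symmetric positive definite matrix $M$ with non-positive off-diagonal elements has an inverse with non-negative elements. To see this, suppose $Mf\geq0$ componentwise and split $f=f_+-f_-$ into positive and negative parts. Then $0\leq f_-^TMf\leq-f_-^TMf_-$, so $f_-=0$.

Let a prime denote deletion of site $\ell$. Let $D=(L')^{-1}$, extended by zeros in row and column $\ell$, and let $b_j=c_{j\ell}$. Block inversion of $L$ gives
\begin{equation}
G_{ij}=G_{\ell\ell}\,\phi_i\phi_j+D_{ij}\,,\qquad \phi_\ell=1\,,\qquad \phi_j=(Db)_j\quad(j\neq\ell)\,, \label{block}
\end{equation}
with $D_{ij}\geq0$ and $\phi_\tau=1/(1+\epsilon)$. The $\phi_j$ are strictly positive because the sites are connected. The rows of $L'$ sum to $b_j+h_j$, and applying $D$ to this identity yields
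\begin{equation}
1-\phi_j=\sum_iD_{ji}h_i\;\geq\;h_\tau D_{\tau j}\;\geq\;0\,. \label{key}
\end{equation}
In particular $\epsilon\geq0$: no model in this class can shorten the $\tau$ lifetime. Exchanging the roles of the two sites shows in the same way that $G_{\tau\tau}\geq G_{\tau\ell}$.

We now turn to the neutral sector. Let $(W_i,B)$ be the components of the $Z$ eigenvector and put $a_i=W_i-B$. The eigenvalue equation and orthogonality to the photon read
\begin{equation}
(La)_i=M_Z^2K_i(a_i+B)\,,\qquad B=-e^2\sum_iK_ia_i\,. \label{zeq}
\end{equation}
A fermion whose left-handed part sits at site $i$ couples to the $Z$ through
\begin{equation}
T_3W_i+YB=-B\left(\frac{T_3}{x_i}-Q\right)\,,\qquad x_i\equiv-\frac{B}{a_i}\,. \label{coup}
\end{equation}
Thus $x_\ell$ and $x_\tau$ are the effective values of $\sin^2\theta$ measured at the $Z$ pole with light leptons and with $\tau$'s.

After eliminating $B$ the neutral kinetic form is $n(a)=a^TKa-e^2(\sum_iK_ia_i)^2$, and
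\begin{equation}
M_W^2=\min_f\frac{f^TLf}{f^TKf}\,,\qquad M_Z^2=\min_f\frac{f^TLf}{n(f)}\,.
\end{equation}
The Schwarz inequality gives $n(f)\geq(1-\bar x)f^TKf$. We may also use the $Z$ eigenvector, normalized to $n(a)=1$, as a trial vector for the $W$. These two observations give
\begin{equation}
1-\bar x\;\leq\;\frac{M_W^2}{M_Z^2}\;\leq\;\frac1{1+B^2/e^2}\,. \label{mw}
\end{equation}
The outer members differ only by a term proportional to the variance of the $a_i$ with weights $K_i$.

Next we show that condition (\ref{cond}) implies
\begin{equation}
0<x_i<1\qquad\hbox{for all }i\,. \label{xpos}
\end{equation}
For this argument only, rescale the eigenvector so that $\max_ia_i=\max_i|a_i|=1$. Then $|B|\leq\bar x$. Let $L_0$ be $L$ with the $h_i$ set to zero. Eq.~(\ref{zeq}) says that $L_0a=q$, where $q_k=M_Z^2K_k(a_k+B)-h_ka_k$ and $\sum_kq_k=0$. A constant trial vector gives $M_Z^2\leq g^2H/(1-\bar x)$, so that
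\begin{equation}
\sum_k|q_k|\leq H\,\frac{1+\bar x}{1-\bar x}+H=\frac{2H}{1-\bar x}\,.
\end{equation}
Let $V$ be the potential when a unit current enters the network at $i$ and leaves at $j$, with $V_j=0$. The maximum principle \cite{doyle} gives $0\leq V_k\leq R$. Since $L_0$ is symmetric,
\begin{equation}
a_i-a_j=\sum_kV_kq_k=\sum_k\left(V_k-\frac R2\right)q_k\leq\frac{HR}{1-\bar x}<1-\bar x\,.
\end{equation}
Hence every $a_j$ exceeds $\bar x$. It follows that $B<0$ and $a_j+B>0$, which is (\ref{xpos}). The same estimate shows that the two sides of (\ref{mw}) agree up to terms of order $(HR)^2$.

We can now connect the $Z$ pole to $\tau$ decay. Define
\begin{equation}
\cA=\frac{\pi\alpha}{\sqrt2\,G_FM_Z^2}\,,\qquad
\cS=\frac{\sqrt2\,G_FM_W^2\,x_\ell}{\pi\alpha}-1\,,\qquad
u=h_\tau G_{\ell\ell}=\sqrt2\,G_Fv_\tau^2\,.
\end{equation}
The observable $\cS$ vanishes in the tree-level SM, and to first order it is the parameter $\hat S$ of Ref.~\cite{bprs} for the light generations. The quantity $u$ measures how much of the electroweak breaking occurs at the third generation's site. The Schwarz inequality gives $G_{\ell\ell}H\geq1$, so $u\geq h_\tau/H$. Thus $u\geq1$ whenever all the doublets are at that site. More generally, if the top quark obtains its mass from those doublets, $u\geq1/4$ as long as its Yukawa coupling is at most twice the SM value.

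Introduce the weights $m_j=e^2K_j(1/x_j-1)$. They are positive by (\ref{xpos}), and the second relation in (\ref{zeq}) shows that $\sum_jm_j=1-\bar x$. Multiplying the first relation by $-G/B$ gives $\cA/x_i=\sum_jG_{ij}m_j/G_{\ell\ell}$. With (\ref{block}) this becomes
\begin{equation}
\frac{\cA}{x_\ell}=\sum_j\phi_jm_j\,,\qquad
\frac{\cA}{x_\tau}=\frac1{1+\epsilon}\,\frac{\cA}{x_\ell}+\frac1{G_{\ell\ell}}\sum_jD_{\tau j}m_j\,. \label{sums}
\end{equation}
The first of these, together with (\ref{mw}), implies
\begin{equation}
\sum_j(1-\phi_j)m_j=1-\bar x-\frac{\cA}{x_\ell}\;\leq\;\frac{M_W^2}{M_Z^2}-\frac{\cA}{x_\ell}=\frac{\cA}{x_\ell}\,\cS\,. \label{spos}
\end{equation}
Every term on the left is non-negative, so $\cS\geq0$ exactly. By (\ref{key}), the last term in (\ref{sums}) lies between zero and $1/u$ times the left side of (\ref{spos}). We arrive at our main result:
\begin{equation}
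\frac{x_\ell}{x_\tau}-\frac{\cS}{u}\;\leq\;\frac1{1+\epsilon}\;\leq\;\min\left(1,\frac{x_\ell}{x_\tau}\right)\,. \label{main}
\end{equation}
No heavy mass, mixing angle or extra gauge coupling appears in it. If we instead keep only the term $j=\tau$ in (\ref{spos}), we obtain a companion bound in which $g_\tau$ replaces $u$:
\begin{equation}
\frac{\epsilon}{1+\epsilon}\;\leq\;\frac{g_\tau^2}{e^2}\,\frac{x_\tau}{1-x_\tau}\,\frac{\cA}{x_\ell}\,\cS\,. \label{second}
\end{equation}
Writing $\delta=x_\tau/x_\ell-1$ and $p=g^2/g_\tau^2$, which is the $p$ of Ref.~\cite{rizzo} at leading order, the first-order forms are
\begin{equation}
\max(0,\delta)\leq\epsilon\leq\delta+\cS/u\,,\qquad p\,\epsilon\leq\cS\,. \label{lin}
\end{equation}

The two upper bounds on $\epsilon$ cannot be improved. For $N=2$, with any doublet vevs, the only step that is not an equality is the use of (\ref{mw}), whose slack is of second order. The minimal model, for example, has $\delta=\epsilon(1-p)$ and $\cS=\epsilon p$ at first order. For exact saturation take $N=2$, $c_{\ell\tau}=c$ and $h_i\propto K_i$. The $W$ and $Z$ eigenvectors are then constant, so $x_\ell=x_\tau=\bar x$ and $M_W^2=g^2H=(1-\bar x)M_Z^2$. Inverting $L$ gives
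\begin{equation}
\epsilon=\frac{h_\tau}{c}\,,\qquad
\cS=\frac{h_\tau^2}{cH+h_\ell h_\tau}\,,\qquad
u=\frac{h_\tau(c+h_\tau)}{cH+h_\ell h_\tau}\,,
\end{equation}
and therefore $\cS/u=\epsilon/(1+\epsilon)$. This is the example mentioned earlier, in which $Z$ decays are exactly universal while $\tau$ decays are not. It also shows that some information on $u$ or $g_\tau$ is needed if $\epsilon$ is to be bounded by $M_W$ and $Z$-pole data.

To use (\ref{lin}) we must determine $\delta$ and $\cS$ without fitting any model parameters. We include SM radiative corrections by comparing each observable with its full SM prediction. We neglect loop corrections to the new effects, loops of new particles, and non-resonant exchange under the $Z$ peak.

Let $\eta$ and $w$ be the fractional shifts in $x_\ell$ and $M_W^2$, so that $\cS=\eta+w$. By (\ref{coup}), the $Z$ couplings depend only on $x_\ell$, $x_\tau$ and $B$. By (\ref{mw}), $B^2\leq e^2(M_Z^2/M_W^2-1)$. The fractional shift in a partial width is thus
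\begin{equation}
\frac{\Delta\Gamma_f}{\Gamma_f}=-\frac wx-\xi+(k_f-2)(\eta+t_f\delta)\,,\qquad
k_f=\frac{-2Qx\,(T_3-2Qx)}{(T_3-Qx)^2+Q^2x^2}\,.
\end{equation}
Here $x=0.2315$, $t_f$ is 1 for the third generation and 0 otherwise, and $\xi\geq0$ is the second-order slack in (\ref{mw}). For $f=\nu,e,u,d$ one finds $k_f=0,\,-0.136,\,-0.412,\,-0.289$. We take branching fractions of 0.699 into hadrons, 0.0336 into each charged lepton and 0.0667 into each neutrino, with $R_b=0.216$ and $R_c=0.172$. This gives the coefficients in Table~1. The slack $\xi$ cancels in every entry except $\Gamma_Z$.

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{l|ll|r|rrr|rr}
\hline
 & Data & SM & Shift $\times10^3$ & $\delta$ & $\eta$ & $w$ & $\lambda_\delta$ & $\lambda_{\cS}$\\
\hline
$\Gamma_Z$ (GeV) & 2.4955(23) & 2.49414(68) & $0.55\pm0.96$ & $-0.55$ & $-2.25$ & $-4.32$ & 0 & $-0.35$\\
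$\sigma_h$ (nb) & 41.480(33) & 41.4929(81) & $-0.31\pm0.82$ & 0.61 & 0.02 & 0 & 0.52 & $-0.12$\\
$R_e$ & 20.804(50) & 20.7464(86) & $2.78\pm2.45$ & $-0.49$ & $-0.20$ & 0 & $-0.05$ & 0\\
$R_\mu$ & 20.785(33) & 20.7464(86) & $1.86\pm1.64$ & $-0.49$ & $-0.20$ & 0 & $-0.11$ & 0\\
$R_\tau$ & 20.764(45) & 20.793(9) & $-1.39\pm2.20$ & 1.64 & $-0.20$ & 0 & 0.20 & $-0.04$\\
$R_b$ & 0.21629(66) & 0.21588(10) & $1.90\pm3.09$ & $-1.80$ & 0.04 & 0 & $-0.11$ & 0.03\\
$x_\tau$ & 0.23192(55) & 0.231534(62) & $1.66\pm2.38$ & 1 & 1 & 0 & 0.08 & 0\\
$x_\ell$ & 0.23143(25) & 0.231534(62) & $-0.45\pm1.11$ & 0 & 1 & 0 & $-0.08$ & 0.21\\
$M_W$ (GeV) & 80.361(8) & 80.3545(59) & $0.16\pm0.25$ & 0 & 0 & 1 & 0 & $-0.51$\\
\hline
\end{tabular}
\caption{Inputs, fractional shifts (of $M_W^2$ in the last row), their coefficients in $\delta$, $\eta$ and $w$, and the weights used to estimate $\delta$ and $\cS$. The SM values are the full predictions of Ref.~\cite{deblas}, with $R_\tau$ corrected by 0.23\% for the $\tau$ mass. The $Z$-pole data are from Refs.~\cite{lep,deblas}, with $x_\tau$ obtained from the polarization result $A_\tau=0.1439(43)$. For $x_\ell$ we use the hadron collider average of Ref.~\cite{deblas}, which involves only light leptons. $M_W$ is the preliminary combination, without CDF, quoted in Ref.~\cite{hs}.}
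\end{table}

The last two columns of the table define two linear combinations of the shifts. Multiplying them into the coefficient columns shows that they reproduce $\delta$ and $\eta+w$ to better than 1\%. The second also picks up $+0.35\,\xi$, which can only weaken an upper limit. The errors in the table include the SM uncertainties in quadrature, treated as uncorrelated. We keep the correlation of $-0.3$ between $\Gamma_Z$ and $\sigma_h$; the other lineshape correlations change the errors below by about $10^{-5}$ or less. The result is
\begin{equation}
\delta=(-0.82\pm0.76)\times10^{-3}\,,\qquad \cS=(-0.22\pm0.44)\times10^{-3}\,,
\end{equation}
with correlation $-0.27$. Hence $\delta+\cS=(-1.04\pm0.77)\times10^{-3}$ and $\delta+4\cS=(-1.70\pm1.70)\times10^{-3}$.

Since $\cS\geq0$, these two combinations bound $\epsilon$ from above for all $u\geq1$ and all $u\geq1/4$, respectively. The same is true of their weighted averages with the independent measurement (\ref{direct}), which are $(-1.15\pm0.68)\times10^{-3}$ and $(-1.61\pm1.09)\times10^{-3}$. Each average estimates a non-negative quantity, so we apply the prescription of Feldman and Cousins \cite{fc}. At 95\% CL,
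\begin{equation}
\epsilon<5\times10^{-4}\quad(u\geq1)\,,\qquad\epsilon<9\times10^{-4}\quad(u\geq1/4)\,. \label{limits}
\end{equation}
The direct measurement (\ref{direct}), which applies to the whole class without further analysis, gives $1.5\times10^{-3}$ by the same prescription. All three limits benefit from negative central values. With the central values set to zero they would be $1.3\times10^{-3}$, $2.1\times10^{-3}$ and $2.8\times10^{-3}$.

The first limit in (\ref{limits}) contains the minimal model for every $p$, and is 18 times stronger than that of Ref.~\cite{rizzo}. In the minimal model $M_{W'}^2\simeq M_W^2/[\epsilon p(1-p)]$, so the 9 TeV bound of Ref.~\cite{dgmr} corresponds to $\epsilon<8\times10^{-5}/[p(1-p)]$. This is somewhat stronger than (\ref{limits}) for $0.2<p<0.8$, and we do not improve on it there. The gain is that a limit of the same size holds for any number of heavy triplets, with no input from high-mass searches, flavor mixing or instantons.

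The value of $\epsilon$ also controls the heavy spectrum. Let $\psi_n$ be the charged eigenvectors, normalized to $\psi_n^TK\psi_n=1$, so that $\psi_{ni}$ is the coupling of $W_n$ to the fermions at site $i$. Then $\sum_n\psi_n\psi_n^T=K^{-1}$ and $\sum_n\psi_n\psi_n^T/M_n^2=G$. The numbers $\rho_n=(\psi_{n\ell}-\psi_{n\tau})^2/(g_\ell^2+g_\tau^2)$ therefore sum to one. They define the mean mass of the states that carry the UV,
\begin{equation}
\frac1{\bar M^2}\equiv\sum_n\frac{\rho_n}{M_n^2}=\frac{G_{\ell\ell}-2G_{\tau\ell}+G_{\tau\tau}}{g_\ell^2+g_\tau^2}\,.
\end{equation}
We have $G_{\tau\tau}\geq G_{\tau\ell}$, while (\ref{block}) and (\ref{key}) give $G_{\tau\tau}\leq G_{\ell\ell}\phi_\tau^2+(1-\phi_\tau)/h_\tau$. Therefore
\begin{equation}
\frac{\epsilon}{1+\epsilon}\;\leq\;\frac{g_\ell^2+g_\tau^2}{4\sqrt2\,G_F\bar M^2}\;\leq\;\frac{\epsilon}{1+\epsilon}\left(\frac1u+\frac{\epsilon}{1+\epsilon}\right)\,. \label{mbar}
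\end{equation}
Now $g_\ell^2+g_\tau^2\geq4g^2$. Also $g^2/G_{\ell\ell}\simeq M_W^2$, since (\ref{mw}) and (\ref{spos}) fix $\bar x$ to within $\cS$ of $1-M_W^2/M_Z^2$. To leading order, then, $\bar M\geq2M_W\sqrt{u/\epsilon}$. The limits (\ref{limits}) give $\bar M>7$ TeV for $u\geq1$ and $\bar M>2.7$ TeV for $u\geq1/4$. Individual states with small $\rho_n$ may be lighter.

Conversely, an observation of $\epsilon>0$ would bound the lightest $W'$ from above. The quantity $1/M_{W'}^2$ is the second largest eigenvalue of $K^{1/2}GK^{1/2}$. By Cauchy interlacing it is at least the smaller eigenvalue of the $(\ell,\tau)$ block. That eigenvalue does not increase if we lower $G_{\tau\tau}$ to $G_{\tau\ell}$. The block then becomes the inverse mass matrix of the minimal model, with $h_\tau=(1+\epsilon)/G_{\ell\ell}$ and $c_{\ell\tau}=h_\tau/\epsilon$. Among all models with given $g_\ell$, $g_\tau$, $G_F$ and $\epsilon$, the minimal one therefore has the heaviest first $W'$. Bounding its mass by the trace of its mass matrix gives
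\begin{equation}
M_{W'}^2\leq\frac{(1+\epsilon)\left[g_\ell^2+(1+\epsilon)g_\tau^2\right]}{4\sqrt2\,G_F\,\epsilon}\,. \label{mup}
\end{equation}

Hadron colliders can remove the remaining dependence on $u$ or $g_\tau$. Let $r(s)$ be the ratio of the amplitudes for $u\bar d\to\tau\nu$ and $u\bar d\to e\nu$ at invariant mass $\sqrt s$, neglecting widths and fermion masses. Let $s_1$ be the lowest eigenvalue of $L'$ relative to $K'$; the $e\nu$ amplitude has its first zero there. For $0\leq s<s_1$, block inversion of $L-sK$ gives
\begin{equation}
r(s)=\left[(L'-sK')^{-1}b\right]_\tau=\sum_{k\geq0}s^k\left[(DK)^k\phi\right]_\tau\,.
\end{equation}
All the coefficients are non-negative, so $r$ is increasing and convex, with $r(0)=1/(1+\epsilon)$. Suppose that $M_Z^2\leq s<s_1$. Solving the rows $j\neq\ell$ of (\ref{zeq}), we find
\begin{equation}
\frac1{x_\tau}=\frac{r(M_Z^2)}{x_\ell}-M_Z^2\left[(L'-M_Z^2K')^{-1}K'{\bf 1}\right]_\tau
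\leq\frac{r(M_Z^2)}{x_\ell}-\left[r(M_Z^2)-r(0)\right]\,.
\end{equation}
In the last step we replaced the vector of ones, ${\bf 1}$, by $\phi\leq{\bf 1}$, which is allowed because the inverse matrix has non-negative elements. Convexity gives $r(M_Z^2)-r(0)\leq(M_Z^2/s)\,[r(s)-r(0)]$, and so
\begin{equation}
\frac1{1+\epsilon}\;\geq\;\frac{x_\ell/x_\tau-\theta\,r(s)}{1-\theta}\,,\qquad\theta=\frac{(1-x_\ell)M_Z^2}{s}\,. \label{dy}
\end{equation}
This relation contains observables only. At $\sqrt s=1$ TeV we have $\theta=6.4\times10^{-3}$. A 20\% limit on an excess of $\tau\nu$ over $e\nu$ production at that mass would therefore give approximately $\epsilon\leq\delta+6\times10^{-4}$, whatever the values of $u$ and $g_\tau$. Extracting $r(s)$ requires a detector-level analysis, which we have not attempted.

To summarize, we have extended the constraints on the Li--Ma model to $SU(2)^N\times U(1)$ theories with arbitrary doublet and bidoublet breaking satisfying (\ref{cond}). In all of them the $\tau$ lifetime can only increase, and the increase is bounded by an exact tree-level inequality involving $M_W$ and the effective mixing angles. Present data require $\epsilon<5\times10^{-4}$ when the doublets belong to the third generation's group, and $\epsilon<9\times10^{-4}$ when $u\geq1/4$. The argument does not cover generation-dependent hypercharge, mixing with vector-like fermions, or scalars charged under three or more $SU(2)$ factors.

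A future measurement showing a $\tau$ lifetime shorter than the SM prediction, or longer by more than about $0.2\%$, would point to physics outside this class or to a very large top Yukawa coupling.

\begin{thebibliography}{99}
\bibitem{hlu} M.~Hoferichter, A.~Lusiani and Y.~Ulrich, arXiv:2610.10670, using the averages of the Heavy Flavor Averaging Group, arXiv:2411.18639.
\bibitem{lima} X.-Y.~Li and E.~Ma, Phys.\ Rev.\ Lett.\ {\bf 47}, 1788 (1981); Phys.\ Rev.\ {\bf D46}, 1905 (1992), hep-ph/9208210.
\bibitem{topflavor} D.J.~Muller and S.~Nandi, Phys.\ Lett.\ {\bf B383}, 345 (1996); E.~Malkawi, T.~Tait and C.-P.~Yuan, Phys.\ Lett.\ {\bf B385}, 304 (1996).
\bibitem{rizzo} T.G.~Rizzo, {\it A Model of Universality Violation Revisited}, Argonne report ANL-HEP-PR-93-20 (1993).
\bibitem{hsieh} K.~Hsieh, K.~Schmitz, J.-H.~Yu and C.-P.~Yuan, arXiv:1003.3482.
\bibitem{dgmr} J.~Davighi, A.~Gosnay, D.J.~Miller and S.~Renner, arXiv:2312.13346.
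\bibitem{cclp} B.~Capdevila, A.~Crivellin, J.M.~Lizana and S.~Pokorski, arXiv:2401.00848.
\bibitem{dp} J.~Davighi and M.~Pesut, arXiv:2612.37727; see also D.E.~Morrissey, T.M.P.~Tait and C.E.M.~Wagner, Phys.\ Rev.\ {\bf D72}, 095003 (2005).
\bibitem{moose} R.~Barbieri, A.~Pomarol and R.~Rattazzi, hep-ph/0310285; R.~Casalbuoni, S.~De~Curtis and D.~Dominici, hep-ph/0405188; R.S.~Chivukula, E.H.~Simmons, H.-J.~He, M.~Kurachi and M.~Tanabashi, hep-ph/0408262 and hep-ph/0410154.
\bibitem{georgi} H.~Georgi, hep-ph/0408067.
\bibitem{cfgr} V.~Cirigliano, A.~Falkowski, M.~Gonz\'alez-Alonso and A.~Rodr\'iguez-S\'anchez, Phys.\ Rev.\ Lett.\ {\bf 122}, 221801 (2019).
\bibitem{doyle} P.G.~Doyle and J.L.~Snell, {\it Random Walks and Electric Networks} (Mathematical Association of America, 1984).
\bibitem{bprs} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, hep-ph/0405040.
\bibitem{deblas} J.~de~Blas {\it et al.}, arXiv:2112.07274.
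\bibitem{lep} S.~Schael {\it et al.} (ALEPH, DELPHI, L3, OPAL and SLD Collaborations), Phys.\ Rep.\ {\bf 427}, 257 (2006).
\bibitem{hs} U.A.~Haisch and B.A.~Stefanek, arXiv:2608.10064.
\bibitem{fc} G.J.~Feldman and R.D.~Cousins, Phys.\ Rev.\ {\bf D57}, 3873 (1998).
\end{thebibliography}
\end{document}
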